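\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\TT{\mathcal{T}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\DD{\overline{\Delta}}
\newcommand\gd[1]{\overleftrightarrow{\partial_{#1}}}

\title{Trees of Bounded Height and Perturbative Observables\\
in Classical Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harrivel constructed conserved quantities for the Klein--Gordon equation
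$(\Box+m^2)\varphi+\lambda\varphi^2=0$ as power series indexed by planar
binary trees. We give a short proof of this theorem by summing the trees in
order of height. The partial sums are then expressed by Picard iterates, and
two scalar inductions give the convergence and the value of the series. No
trees are counted, no terms have to be cancelled, and no existence or
uniqueness theorem is used. We also weaken the smallness condition and correct
the value of one constant for small masses.
\end{abstract}

\section*{Introduction}

Fix a mass $m>0$ and a coupling constant $\lambda\in\R$. We consider real
fields on $\R^{n+1}$ which solve
\begin{equation}\label{E}\tag{$E_\lambda$}
(\Box+m^2)\varphi+\lambda\varphi^2=0,\qquad \Box=\partial_t^2-\Delta .
\end{equation}
A prime will denote a time derivative. Each solution $\psi$ of the linear
equation $(E_0)$ defines, at each time $s$, the observable
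\[
\langle\psi\gd{s},\varphi\rangle
:=\langle\psi'(s),\varphi(s)\rangle-\langle\psi(s),\varphi'(s)\rangle ,
\]
where the brackets stand for integration over $\R^n$. On solutions of $(E_0)$
it is independent of $s$. The interaction destroys this property, and one may
ask for corrections which restore it, that is, for an expression of
$\langle\psi\gd{0},\varphi\rangle$ in terms of the Cauchy data of $\varphi$ at
time $s$.

Harrivel \cite{H} found such corrections. There is one functional $\Psi(b)$
for each element $b$ of the set $T(2)$ of planar binary trees; its definition
is recalled in Section~\ref{sec.trees}. We write $|b|$ for the number of
internal vertices of $b$ and $\|b\|$ for the number of its leaves. Let $C_q$
be any constant for which the Sobolev product inequality \eqref{algebra}
holds, and put
\[
M_0:=\max\Bigl(1,\frac1m\Bigr),\qquad M:=\max\Bigl(M_0,\frac1{4m^2}\Bigr).
\]

\begin{maintheorem}\label{main}
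Let $q>n/2$ be an integer, $T>0$ and $\E:=\mathcal C^2([0,T],H^q)$. Let
$\psi\in\mathcal C^2([0,T],H^{-q})$ solve $(E_0)$, and let $\varphi\in\E$.
\begin{enumerate}
\item For every $s\in[0,T]$, the radius of convergence $R$ of the series
\begin{equation}\label{S}\tag{$\mathcal S$}
\sum_{b\in T(2)}(-\lambda)^{|b|}
\bigl\langle\Psi(b)\gd{s}^{\otimes\|b\|},(\varphi,\dots,\varphi)\bigr\rangle
\end{equation}
satisfies
\[
R\ge\Bigl(4C_qMT\bigl[\|\varphi(s)\|_{H^q}+\|\varphi'(s)\|_{H^q}\bigr]\Bigr)^{-1}.
\]
\item If $\varphi$ solves \eqref{E} and
\[
8M_0|\lambda|C_qT\|\varphi\|_\E\bigl(1+|\lambda|C_qT\|\varphi\|_\E\bigr)<1,
\]
then for every $s\in[0,T]$ the series \eqref{S} converges to
$\langle\psi\gd{0},\varphi\rangle$.
\end{enumerate}
\end{maintheorem}

As $M_0\le M$, this contains the main theorem as stated in the introduction
of \cite{H}, where $M$ is an unspecified constant. Theorem~2.1 of \cite{H}
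assigns the value $M_0$ to this constant in both parts. We obtain that value
in (ii) for every mass, and in (i) for $m\ge1/4$, where $M=M_0$. Smaller
masses are treated in the appendix: (i) holds with $M_0$ when $n\ge2$, for a
suitable $C_q$ independent of $m$, but it is false with $M_0$ when $n=1$. The
proof of Theorem~\ref{main} does not use the appendix.

The proof in \cite{H} applies Green's formula at every leaf, cancels the
resulting terms by inclusion--exclusion on trees, and estimates those which
remain. Harrivel and H\'elein \cite{HH} and H\'elein \cite{He} treat general
analytic nonlinearities by constructing a time-ordered exponential on a scale
of spaces of analytic functionals. The work closest to ours is
\cite[Theorem 2.1]{H2}, which, following Butcher and Brouder \cite{Br}, expands
the field itself over trees. There each tree is estimated, the trees of each
size are counted, and the series is multiplied by itself to check that its sum
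solves the equation. A uniqueness theorem is then needed to identify this sum
with a given solution. See \cite{Ch,Gu,OOT} for related expansions.

We use the same tree functions as \cite{H2}, with time reversed, but none of
these four steps. The set of trees of height less than $N+1$ is the square of
the set of trees of height less than $N$, plus one point. Sums over these
finite sets therefore obey a closed quadratic recursion, and can be compared
directly with the given solution. The link between height and Picard iteration
is not ours: it is familiar from stochastic cascades \cite{LS,Bh} and from
\cite{DG}. The two inductions are the classical ones of Cauchy's majorant
method and of Picard's theorem, and a scalar majorant also appears in
\cite{HH,He}. Our contribution is to reduce Theorem~\ref{main} to them. This
justifies the iteration of Duhamel's formula, which the introduction of
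\cite{He} offers as a heuristic whose convergence seems hard to prove
directly.

Section~\ref{sec.linear} fixes the notation and derives Green's and Duhamel's
formulas. Section~\ref{sec.trees} defines and evaluates the terms of
\eqref{S}, and states a sharper form of the theorem. Section~\ref{sec.proof}
contains the proof.

\section{Perturbative Calculus: the Basic Identities}\label{sec.linear}

\subsection{Function spaces}

We write $\|f\|_q:=\|(1-\Delta)^{q/2}f\|_{L^2}$ for the norm of
$H^q=H^q(\R^n)$, and $\langle\cdot,\cdot\rangle$ for its duality with
$H^{-q}$. The proof quotes one result (see e.g.\ \cite{Ad}): for $q>n/2$ there
is a constant $C_q$ such that
\begin{equation}\label{algebra}
\|fg\|_q\le C_q\|f\|_q\|g\|_q\qquad(f,g\in H^q).
\end{equation}
Of the norm of $\E$ we use only that $\|\varphi(t)\|_q\le\|\varphi\|_\E$ for
all $t$. We put $\|\psi\|_\infty:=\max_t\|\psi(t)\|_{-q}$.

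Let $\omega:=(m^2-\Delta)^{1/2}$ and let $\theta$ be the indicator function of
$[0,\infty)$. Convolution in space with the retarded Green function is the
operator
\[
G(t):=\theta(t)\,\frac{\sin(t\omega)}{\omega}.
\]
The Fourier multipliers $G(t)$ and $\cos(t\omega)$ are symmetric, and their
norms on $H^q$ are at most $1/m$ and $1$ respectively.

\subsection{The formulas of Green and Duhamel}

Fix $s\in[0,T]$, and $\psi$, $\varphi$ as in Theorem~\ref{main}. For
$0\le t\le s$ and $f,g\in\mathcal C([0,s],H^q)$, set
\begin{align*}
u(t)&:=\cos((s-t)\omega)\varphi(s)-G(s-t)\varphi'(s),\\
Q(f,g)(t)&:=\int_t^sG(\tau-t)\bigl(f(\tau)g(\tau)\bigr)\dd\tau .
\end{align*}
Thus $u$ is the free field with the same Cauchy data as $\varphi$ at time $s$.
The map $Q$ is symmetric and bilinear, and \eqref{algebra} gives
\begin{equation}\label{Qbound}
\|Q(f,g)(t)\|_q\le\frac{C_q}{m}\int_t^s\|f(\tau)\|_q\|g(\tau)\|_q\dd\tau .
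\end{equation}

\begin{prop}\label{prop.green}
If $\varphi$ solves \eqref{E}, then for $0\le t\le s$
\begin{align}
\langle\psi\gd{t},\varphi\rangle
&=\langle\psi\gd{s},\varphi\rangle
-\lambda\int_t^s\langle\psi,\varphi^2\rangle\dd\tau,\label{green}\\
\varphi(t)&=u(t)-\lambda Q(\varphi,\varphi)(t).\label{duhamel}
\end{align}
\end{prop}

\begin{proof}
We have $\psi''=-\omega^2\psi$ and
$\omega^2\varphi=-\varphi''-\lambda\varphi^2\in H^q$. Hence the derivative of
$\tau\mapsto\langle\psi\gd{\tau},\varphi\rangle$ is
\[
\langle\psi'',\varphi\rangle-\langle\psi,\varphi''\rangle
=-\langle\psi,\omega^2\varphi+\varphi''\rangle
=\lambda\langle\psi,\varphi^2\rangle ,
\]
which proves \eqref{green}. For the free field
$\psi(\tau)=\omega^{-1}\sin((\tau-t)\omega)h$, with $h$ any Schwartz function,
\eqref{green} is the pairing of \eqref{duhamel} with $h$.
\end{proof}

\section{Planar Binary Trees}\label{sec.trees}

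A planar binary tree is either the single leaf $\varepsilon$, or the tree
$B_+(b_1,b_2)$ made by joining a unique ordered pair of trees to a new root.
We have $|\varepsilon|=0$ and $|B_+(b_1,b_2)|=|b_1|+|b_2|+1$.

The Feynman rules of \cite{H} place $\psi$ at the root, a retarded Green
function on each edge, and an integration at each internal vertex. In operator
notation they read as follows.

\begin{deff}\label{def.Psi}
Let $b$ have $k$ leaves and let $g=(g_1,\dots,g_k)$ be bounded, piecewise
continuous maps $[0,T]\to H^q$. Set $K_\varepsilon[g]:=g_1$. For
$b=B_+(b_1,b_2)$, split $g=(g^1,g^2)$ between the leaves of $b_1$ and those of
$b_2$, and set
\[
W_b[g]:=K_{b_1}[g^1]\,K_{b_2}[g^2],\qquad
K_b[g](t):=\int_0^TG(\tau-t)W_b[g](\tau)\dd\tau .
\]
Then $\Psi(\varepsilon):=\psi$ and, for $b\ne\varepsilon$, $t_j\in[0,T]$ and
$f_j\in H^q$,
\begin{equation}\label{Psi}
\langle\Psi(b)(t_1,\dots,t_k),(f_1,\dots,f_k)\rangle
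:=\int_0^T\langle\psi(\tau),W_b[g](\tau)\rangle\dd\tau,
\end{equation}
where $g_j(\tau)=G(t_j-\tau)f_j$. The symbol $\gd{s}^{\otimes k}$ means that
$\gd{s}$ is applied in each of the $k$ slots $(t_j,f_j)$.
\end{deff}

\begin{remark}
This agrees with the recursive definition in \cite{H}. Denote the map
$\psi\mapsto\Psi(b)$ by $\DD(b)$. For the tree with two leaves it is the
operator $\DD$ of \cite{H}.\footnote{We follow the position-space formula for
$\DD$ in \cite[Remark 1.1]{H}, and so omit a complex conjugation printed in
its Fourier expression.} For $b_1\ne\varepsilon$, applying $\DD(b_1)$ in the
first slot of $\DD\psi$ means putting $f_1=W_{b_1}[g^1](t_1)$ and integrating
in $t_1$. This turns the factor $G(t_1-\tau)f_1$ into $K_{b_1}[g^1](\tau)$.
The second slot behaves in the same way, so that
$\DD(B_+(b_1,b_2))=(\DD(b_1)\otimes\DD(b_2))\circ\DD$. Tensor products act
slot by slot here, and no density statement is needed to define them.
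\end{remark}

Write
$F_b:=\langle\Psi(b)\gd{s}^{\otimes\|b\|},(\varphi,\dots,\varphi)\rangle$, so
that $F_\varepsilon=\langle\psi\gd{s},\varphi\rangle$. Define functions
$u_b\in\mathcal C([0,s],H^q)$ by
\[
u_\varepsilon:=u,\qquad u_{B_+(b_1,b_2)}:=Q(u_{b_1},u_{b_2}).
\]

\begin{lemma}\label{lem.leaves}
Every $F_b$ is well defined, and
\begin{equation}\label{Fb}
F_{B_+(b_1,b_2)}=\int_0^s\langle\psi,u_{b_1}u_{b_2}\rangle\dd\tau .
\end{equation}
\end{lemma}

\begin{proof}
Written out, \eqref{Psi} is an integral over one time per internal vertex. Its
integrand is a uniformly bounded multilinear form in the vectors
$G(t_j-\tau_j)f_j$, where $\tau_j$ is the time at the parent of the $j$-th
leaf. The variable $t_j$ occurs only in the $j$-th vector. This vector is
Lipschitz in $t_j$ with constant $\|f_j\|_q$, and for $t_j\ne\tau_j$ its
derivative is $\theta(t_j-\tau_j)\cos((t_j-\tau_j)\omega)f_j$. By dominated
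convergence we may differentiate under the integral once in each $t_j$. So
$\gd{s}$ replaces $g_j(\tau)$ by
\[
\theta(s-\tau)\cos((s-\tau)\omega)\varphi(s)-G(s-\tau)\varphi'(s),
\]
which is $u$ extended by zero beyond $s$. When all the $g_j$ equal this
function, $K_b[g]$ is $u_b$ extended by zero, by induction on $b$. This gives
\eqref{Fb}.
\end{proof}

We can now state the result in the form in which we prove it.

\begin{theorem}\label{sharp}
Let $a:=\max_{0\le t\le s}\|u(t)\|_q$ and $c:=|\lambda|C_q/m$, and assume that
$acs<1$.
\begin{enumerate}
\item The sum $\sum_{b\in T(2)}|\lambda|^{|b|}|F_b|$ is finite.
\item If $\varphi$ solves \eqref{E}, then
$\sum_{b\in T(2)}(-\lambda)^{|b|}F_b=\langle\psi\gd{0},\varphi\rangle$.
\end{enumerate}
\end{theorem}

The hypothesis involves only the Cauchy data at time $s$, and it is the same
for both parts. No smallness of $\|\varphi\|_\E$ is assumed in (ii).

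\section{Proof of the Main Theorem}\label{sec.proof}

Let $\TT_N$ be the set of trees of height less than $N$, that is,
\begin{equation}\label{height}
\TT_0:=\emptyset,\qquad
\TT_{N+1}:=\{\varepsilon\}\sqcup B_+(\TT_N\times\TT_N).
\end{equation}
These sets are finite and increase to $T(2)$.

\subsection{Radius of convergence}\label{sec.radius}

For $0\le t\le s$ put
\[
\sigma_N(t):=\sum_{b\in\TT_N}|\lambda|^{|b|}\|u_b(t)\|_q,\qquad
y(t):=\frac{a}{1-ac(s-t)} .
\]
By \eqref{height} and \eqref{Qbound} for the first relation, and by direct
computation for the second,
\[
\sigma_{N+1}(t)\le a+c\int_t^s\sigma_N^2\dd\tau,\qquad
y(t)=a+c\int_t^sy^2\dd\tau .
\]
Since $\sigma_0=0$, induction gives $\sigma_N\le y\le y(0)$ for all $N$. Hence,
by \eqref{Fb} and \eqref{algebra},
\[
\sum_{b\in\TT_{N+1}}|\lambda|^{|b|}|F_b|
\le|F_\varepsilon|+|\lambda|C_q\|\psi\|_\infty\,s\,y(0)^2 .
\]
The right side does not depend on $N$, which proves Theorem~\ref{sharp}(i).

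The definition of $u$ gives $a\le\|\varphi(s)\|_q+m^{-1}\|\varphi'(s)\|_q$.
Therefore
\[
\frac1R\le\frac{C_qs}{m}\Bigl(\|\varphi(s)\|_q+\frac1m\|\varphi'(s)\|_q\Bigr).
\]
As $\max(m^{-1},m^{-2})\le4M$, Theorem~\ref{main}(i) follows.

\subsection{The partial sums}

Put $\varphi_N:=\sum_{b\in\TT_N}(-\lambda)^{|b|}u_b$ and
$S_N:=\sum_{b\in\TT_N}(-\lambda)^{|b|}F_b$. By \eqref{height}, \eqref{Fb} and
bilinearity,
\begin{equation}\label{picard}
\varphi_{N+1}=u-\lambda Q(\varphi_N,\varphi_N),\qquad
S_{N+1}=\langle\psi\gd{s},\varphi\rangle
-\lambda\int_0^s\langle\psi,\varphi_N^2\rangle\dd\tau .
\end{equation}
These are the formulas of Duhamel and Green, with $\varphi_N$ in place of
$\varphi$ in the nonlinear terms.

\subsection{The value of the series}

Suppose that $\varphi$ solves \eqref{E}. Subtracting \eqref{picard} from
\eqref{duhamel} and from \eqref{green} at $t=0$, we get
\begin{align*}
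\varphi-\varphi_{N+1}&=-\lambda Q(\varphi+\varphi_N,\varphi-\varphi_N),\\
\langle\psi\gd{0},\varphi\rangle-S_{N+1}
&=-\lambda\int_0^s
\langle\psi,(\varphi+\varphi_N)(\varphi-\varphi_N)\rangle\dd\tau .
\end{align*}
Let $L:=\|\varphi\|_\E+y(0)$ and $e_N(t):=\|\varphi(t)-\varphi_N(t)\|_q$. Since
$\|\varphi_N\|_q\le\sigma_N\le y(0)$, we have $\|\varphi+\varphi_N\|_q\le L$.
The first identity and \eqref{Qbound} give
$e_{N+1}(t)\le cL\int_t^se_N\dd\tau$. As $e_0\le L$, induction gives
\[
e_N(t)\le L\,\frac{(cL(s-t))^N}{N!}.
\]
The second identity now yields
\[
\bigl|\langle\psi\gd{0},\varphi\rangle-S_{N+1}\bigr|
\le mL\|\psi\|_\infty\frac{(cLs)^{N+1}}{(N+1)!}\longrightarrow0 .
\]
The series converges absolutely, so its sum in any order is $\lim S_N$. This
proves Theorem~\ref{sharp}(ii).

Finally, assume the hypothesis of Theorem~\ref{main}(ii). It implies that
$x:=cT\|\varphi\|_\E<1/8$. By \eqref{duhamel} and \eqref{Qbound},
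$a\le(1+x)\|\varphi\|_\E$. Hence $acs\le x(1+x)<1$ for every $s\in[0,T]$, and
Theorem~\ref{sharp} applies. The proof of Theorem~\ref{main} is complete.\qed

\begin{remark}
For the interaction $\lambda\varphi^p$, $p\ge2$, use trees whose internal
vertices have $p$ children, and $\TT_N^p$ in \eqref{height}. With
$c=|\lambda|C_q^{p-1}/m$, the majorant solves $y(t)=a+c\int_t^sy^p\dd\tau$. It
is finite on $[0,s]$ when $(p-1)a^{p-1}cs<1$. Since
$\|\varphi^p-\varphi_N^p\|_q\le p(C_qL)^{p-1}e_N$, the same argument gives both
conclusions of Theorem~\ref{sharp} under this condition.
\end{remark}

\appendix
\section{Appendix: the Constant for Small Masses}

The operator $\DD$ contains two propagators, each of norm at most $1/m$, while
the proof of \cite[Lemma 3.1.1]{H} bounds it with a single factor $M_0$.
Whether this affects the conclusion depends on the dimension.

\begin{prop}
Consider Theorem~\ref{main}(i) with $M_0$ in place of $M$.
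\begin{enumerate}
\item If $n\ge2$, it holds for all $m>0$ with a constant $C_q$ that satisfies
\eqref{algebra} and depends only on $n$ and $q$.
\item If $n=1$, it fails for small $m$, for every $C_q$ independent of $m$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $m\le1$, so that $M_0=1/m$. The letter $C$ denotes constants
depending only on $n$ and $q$.

(i) Let $\|f\|_*:=\|\min(1,\omega)f\|_q$. Then $\|f\|_q\le m^{-1}\|f\|_*$ and
$\|G(t)f\|_*\le\|f\|_q$. We claim that
\begin{equation}\label{star}
\|fg\|_q\le Cm^{-1}\|f\|_*\|g\|_* .
\end{equation}
Split $f=f_0+f_1$ and $g=g_0+g_1$ into frequencies $|\xi|\le1$ and $|\xi|>1$,
and write $fg=f_0g_0+f_0g_1+f_1g$. Since $\|f_1\|_q\le\|f\|_*$ and
$\|g_1\|_q\le\|g\|_*$, the last two terms obey \eqref{star} by
\eqref{algebra}. The first has frequencies $|\xi|\le2$, so Young's inequality
gives $\|f_0g_0\|_q\le C\|\hat f_0\|_{L^{4/3}}\|\hat g_0\|_{L^{4/3}}$. By
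H\"older's inequality and $n\ge2$,
\[
\|\hat f_0\|_{L^{4/3}}
\le C\Bigl(\int_0^1\frac{r^{n-1}\dd r}{(m^2+r^2)^2}\Bigr)^{1/4}\|f\|_*
\le Cm^{-1/2}\|f\|_* ,
\]
and likewise for $g_0$. This proves \eqref{star}.

Consequently \eqref{Qbound} holds for the norm $\|\cdot\|_*$ with $C$ in place
of $C_q$. Moreover $\|u(t)\|_*\le\|\varphi(s)\|_q+\|\varphi'(s)\|_q$.
Section~\ref{sec.radius}, read in this norm, gives
$1/R\le CM_0T[\|\varphi(s)\|_q+\|\varphi'(s)\|_q]$. It remains to choose
$C_q\ge C$.

(ii) Fix $v\in\mathcal C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. Take
$s=T=1/m$ and
\[
\varphi(t,x)=(1-mt)\,v(mx),\qquad\psi(t)=G(t)\chi,
\]
where $\chi\in\mathcal C_c^\infty(-1/m,1/m)$ has integral $1$. Then
$\varphi(s)=0$ and $\|\varphi'(s)\|_q\le m^{1/2}\|v\|_q$, so the proposed bound
would give
\begin{equation}\label{false}
R\ge\frac{m^{3/2}}{4C_q\|v\|_q}.
\end{equation}

By \eqref{Fb}, $F_b=\langle\chi,u_b(0)\rangle$ for $b\ne\varepsilon$. For
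$t\ge0$ the kernel of $G(t)$ is supported in $[-t,t]$ and has integral
$\sin(mt)/m$. By induction, each $u_b(t,x)$ is therefore independent of $x$ in
the region $|x|\le t+1/m$, $0\le t\le s$. In this region
$\sum_{|b|=k}u_b(t,x)=m^{-2k}w_k(1-mt)$, where
\[
w_0(z)=\sin z,\qquad
w_{k+1}(z)=\int_0^z\sin(z-\zeta)\sum_{i+j=k}w_i(\zeta)w_j(\zeta)\dd\zeta .
\]
We show that $w_k(z)\ge\frac12(k+1)216^{-k}z^{3k+1}$ on $[0,1]$. For $k=0$ this
is $\sin z\ge z/2$. If it holds up to $k$, then
$\sum_{i+j=k}(i+1)(j+1)=\frac16(k+1)(k+2)(k+3)$ gives
\[
w_{k+1}(z)\ge\frac{(k+1)(k+2)(k+3)}{48(3k+3)(3k+4)}\,216^{-k}z^{3k+4}
\ge\frac{k+2}{2}\,216^{-k-1}z^{3k+4}.
\]
For $k\ge1$, the coefficient of $(-\lambda)^k$ in \eqref{S} is thus
$m^{-2k}w_k(1)\ge\frac12(216m^2)^{-k}$. Hence $R\le216m^2$, which contradicts
\eqref{false} for small $m$.
\end{proof}

\end{document}
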